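\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{babel}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\begin{document}
\title{Number of probability spaces needed for the electron spin correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cetto's geometric model reproduces the singlet correlation from a generic
distribution $\rho(\phi)$, using a different partition of the probability
space for each angle between the settings $\ba$ and $\bb$. We determine how
many probability spaces are needed if the spin projections are to be
transferable among all setting pairs that share a space. For $M$ directions
on one side and $N$ on the other, the worst case is exactly
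$\lceil MN/(M+N-1)\rceil$, the largest value allowed by no-signalling. The
same holds for every entangled two-spin state with a perfectly correlated
pair of components, while every other two-spin state needs only finitely many
spaces for all directions together. For the singlet with $N$ equally spaced
coplanar directions the number is of order $\log N$, and for all directions
with noise $\varepsilon$ it is of order $\log(1/\varepsilon)$. Both orders
are attained by an explicit geometric model based on $\rho(\phi)$ and a
uniform phase.
\end{abstract}

\section{Introduction}

Cetto \cite{Cetto}, building on Ref.~\cite{CVP}, recently obtained the singlet
correlation $C_Q(\ba,\bb)=-\ba\cdot\bb$ from the setting-independent
distribution $\rho(\phi)=\frac12\sin\phi$, which also appears in the work of
Oaknin \cite{Oaknin}. In her model the product of the spin projections
$\alpha,\beta$ is $+1$ for $\phi<\theta_{ab}$ and $-1$ otherwise. Each value
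of the angle $\theta_{ab}$ thus has its own partition of the probability
space, and she concludes that the projections cannot be transferred from one
setting pair to another. Some restriction of this kind is unavoidable by
Bell's theorem \cite{Bell}. That theorem, however, says only that one
probability space is too few.

Here we find how many are needed. Call a set of setting pairs \emph{local} if
one family of random variables $\alpha_{\ba},\beta_{\bb}$ reproduces the
quantum statistics on all its pairs, and let $R$ be the least number of local
sets that cover the experiment. This is the \emph{rank of contextuality} of
Horodecki et al.\ \cite{Rank}. They bounded it by the arboricity of the graph
of contexts and reached the bound with specially constructed probability
tables. To our knowledge, nothing was known for the singlet between Bell's
$R\ge2$ and this general bound. We prove the following.
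\begin{enumerate}
\item The singlet reaches the arboricity bound for every number of settings.
So does every entangled two-spin state with a perfectly correlated pair of
components, and hence every entangled pure state.
\item For every other two-spin state, $R$ is finite even when all directions
are allowed.
\item For the singlet, $R$ is of order $\log N$ for $N$ equally spaced
coplanar directions, and of order $\log(1/\varepsilon)$ for all directions
with noise $\varepsilon$. For all directions and no noise it is countably
infinite.
\end{enumerate}
The first result identifies a precise sense in which transfer can be
precluded. The third reduces the number of partitions in Ref.~\cite{Cetto}
exponentially, and shows that at most a constant factor remains to be gained.

The space used in a given run is fixed here by the settings alone. This
distinguishes $R$ from the resource of Toner and Bacon \cite{TB}, whose one
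bit depends also on the hidden variable, and from that of Hall \cite{Hall},
whose distribution varies continuously with the settings. It also differs from
the covering numbers of Ref.~\cite{Yang}, which record only which outcomes are
possible.

Section 2 sets out the quantum statistics and two standard facts about local
sets. Results 1 and 2 are derived in Section 3. Section 4 presents the
geometric model and the lower bound that together give Result 3.

\section{Quantum description of the spin correlation and its local sets}

Two spins $\frac12$ in a state $\hat\varrho$ are measured along unit vectors
$\ba\in X$ and $\bb\in Y$. The outcomes $\alpha,\beta=\pm1$ have the Born
probabilities $P(\alpha,\beta|\ba,\bb)$ and the correlation
$C_Q=\langle\alpha\beta\rangle$. We work with the probability of equal
outcomes,
\begin{equation}
D(\ba,\bb)=P(\alpha=\beta|\ba,\bb)=\tfrac12\left[1+C_Q(\ba,\bb)\right].
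\end{equation}
For the singlet $|\Psi^0\rangle$ mixed with white noise,
$\hat\varrho_\varepsilon=(1-\varepsilon)|\Psi^0\rangle\langle\Psi^0|
+\varepsilon\,\mathbb{I}/4$ with $0\le\varepsilon\le1$, this is
\begin{equation}
D=\frac\varepsilon2+(1-\varepsilon)\sin^2\frac{\theta_{ab}}2
 =\frac\varepsilon2+(1-\varepsilon)\frac{|\ba-\bb|^2}{4}.\label{D}
\end{equation}
In this state both outcomes are unbiased, so $D$ fixes their joint
distribution.

A set $E\subset X\times Y$ is local if there are $\pm1$-valued random
variables $\alpha_{\ba}$ and $\beta_{\bb}$ on one probability space such that
$(\alpha_{\ba},\beta_{\bb})$ has the distribution $P(\alpha,\beta|\ba,\bb)$
for every $(\ba,\bb)\in E$. Nothing is required of the pairs outside $E$. If
$(\ba,\bb)$ and $(\ba,\bb')$ both lie in $E$, the same variable $\alpha_{\ba}$
enters both correlations, and this is what we mean by transfer. For
$E=X\times Y$ the definition is the usual Bell locality \cite{Fine}.

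We write $R(X,Y)$ for the least number of local sets covering $X\times Y$.
Subsets of local sets are local, so $R$ cannot decrease when settings are
added. Reversing all the vectors $\ba$, or all the vectors $\bb$, in a local
set only relabels an outcome and gives another local set.

Regard $E$ as a bipartite graph whose edges are the setting pairs, and suppose
that it contains a loop (a simple cycle) $e_1,\dots,e_{2m}$. Attach
$\alpha_{\ba}$ or $-\beta_{\bb}$ to each vertex. If the two ends of $e_1$
carry different values, so do the two ends of some other edge of the loop. A
local set therefore satisfies the chained inequality \cite{Pearle,BC}
\begin{equation}
D(e_1)\le D(e_2)+\dots+D(e_{2m}),\label{chain}
\end{equation}
which for $m=2$ is the CHSH inequality \cite{CHSH}.

A finite graph without loops, that is, a forest, is always local
\cite{Vorobev,Rank}. Choose a root in each tree, draw its outcome from its
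marginal, and draw each further outcome conditionally on that of its parent.
This uses only the independence of each marginal from the distant setting.

By the theorem of Nash-Williams \cite{NW}, the edges of a finite graph can be
split into $k$ forests if and only if every subgraph with $v\ge2$ vertices has
at most $k(v-1)$ edges. The ratio $mn/(m+n-1)$ is nondecreasing in $m,n\ge1$.
For $|X|=M$ and $|Y|=N$, every no-signalling correlation thus obeys the
arboricity bound of Ref.~\cite{Rank},
\begin{equation}
R(X,Y)\le\left\lceil\frac{MN}{M+N-1}\right\rceil .\label{arb}
\end{equation}
For $M=N$ the right-hand side is $\lfloor N/2\rfloor+1$.

\section{Largest number of probability spaces for a bipartite spin state}

\subsection{Entangled states with a perfect correlation}

To reach the bound (\ref{arb}) we look for settings at which \emph{all} loops
violate (\ref{chain}) simultaneously.

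Let $\hat\varrho$ be entangled, with $C_Q(\ba_0,\bb_0)=\pm1$ for some pair.
Reversing $\bb_0$ if necessary, we take the value to be $-1$, and we choose
the two local $z$ axes along $\ba_0$ and $\bb_0$. The state is then supported
on the span of $|{+}{-}\rangle$ and $|{-}{+}\rangle$. A rotation of the first
frame about $z$ makes
$\langle{+}{-}|\hat\varrho|{-}{+}\rangle=-\kappa/2$ with $0\le\kappa\le1$, and
$\kappa>0$ because the state is entangled. The singlet has $\kappa=1$. By the
Schmidt decomposition, every entangled pure state is of this form.

In these frames $\langle\hat\sigma_z\otimes\hat\sigma_z\rangle=-1$ and
$\langle\hat\sigma_x\otimes\hat\sigma_x\rangle=-\kappa$, while the mixed $xz$
and $zx$ terms vanish. For $\ba=(-\sin x,0,\cos x)$ and
$\bb=(\sin y,0,\cos y)$ we get
\begin{equation}
D(x,y)=\tfrac12\left(1-\cos x\cos y+\kappa\sin x\sin y\right).\label{Dxy}
\end{equation}
Put $K=4MN/\kappa$ and choose angles in $(0,\pi/2)$ by
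\begin{equation}
\sin x_i=\eta\,K^{2^{M-i}-1}\quad(1\le i\le M),\qquad
\sin y_j=\frac{\eta j}{N}\quad(1\le j\le N),\label{angles}
\end{equation}
where $\eta>0$ is any number small enough that $\sin x_1<1$. Then
\[
y_1<\dots<y_N=x_M<\dots<x_1,\qquad
\eta\sin x_i=K\sin^2x_{i+1}\quad(i<M).
\]
Since $\kappa\le1$, Eq.~(\ref{Dxy}) gives
\begin{equation}
D(x_i,y_j)\le\sin^2\frac{x_i+y_j}{2}\le\sin^2x_i .\label{small}
\end{equation}
Both terms of (\ref{Dxy}) that depend on $y$ increase with $y$. Keeping only
the last one, we find for $j>j'$ and $i<M$
\begin{equation}
D(x_i,y_j)-D(x_i,y_{j'})\ge\frac{\kappa\eta}{2N}\sin x_i
=2M\sin^2x_{i+1}.\label{large}
\end{equation}

Now take any loop, and let $i$ be the smallest index for which $x_i$ is one of
its vertices. A loop contains at least two settings on each side, so $i<M$.
Two of its edges meet at $x_i$, say $(x_i,y_j)$ and $(x_i,y_{j'})$ with
$j>j'$. There are at most $2M-2$ other edges, and by (\ref{small}) each has
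$D\le\sin^2x_{i+1}$. Inequality (\ref{chain}) with $e_1=(x_i,y_j)$ would
require
\[
D(x_i,y_j)-D(x_i,y_{j'})\le(2M-2)\sin^2x_{i+1},
\]
which contradicts (\ref{large}). Hence no local set contains a loop, and each
has at most $M+N-1$ edges. Together with (\ref{arb}) this proves the first
result.

\medskip\noindent\textbf{Result 1.} \emph{Let $\hat\varrho$ be an entangled
two-spin state with $|C_Q|=1$ for some pair of directions. For all $M$ and $N$
there are sets $X$ and $Y$ of $M$ and $N$ directions for which the local sets
are exactly the forests, and}
\begin{equation}
R(X,Y)=\left\lceil\frac{MN}{M+N-1}\right\rceil .
\end{equation}

Every bipartite graph is a subgraph of some $X\times Y$, so the singlet
reaches the arboricity bound on every finite bipartite graph of contexts. The
conclusion also holds for entangled pure states of any dimension. One measures
the above observables on two Schmidt levels and assigns $\alpha=+1$,
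$\beta=-1$ to the remaining levels. This multiplies every $D$ by the same
positive constant. Gisin's theorem \cite{Gisin}, which gives $R\ge2$ for such
states, is thereby strengthened to the largest possible value of $R$.

\subsection{All other states}

A separable state has $R=1$. Suppose then that $\hat\varrho$ is entangled and
that $|C_Q|<1$ for all directions. We show that every pair $(\ba_0,\bb_0)$ has
a local neighbourhood.

Let $p_{\alpha\beta}=P(\alpha,\beta|\ba_0,\bb_0)$. At most one of these four
numbers vanishes. Indeed, two zeros with the same $\alpha$ or the same $\beta$
would make one reduced state pure and $\hat\varrho$ a product, and any other
two zeros would give $|C_Q|=1$. After reversing directions we may assume that
$p_{+-},p_{-+},p_{--}>0$.

Write $p_1(\ba)$ and $p_2(\bb)$ for the probabilities of $\alpha=+1$ and
$\beta=+1$. Near $\ba_0$ we have $p_1>0$, and the Bloch vector $\br_{\ba}$ of
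spin 2 conditioned on $\alpha=+1$ is continuous in $\ba$. The model of Kochen
and Specker \cite{KS} rests on the identity
\[
\frac1\pi\int_{\bb\cdot\bl>0}\max(\br\cdot\bl,0)\,d\bl
=\frac{|\br|+\br\cdot\bb}{2},
\]
where $d\bl$ is the area element of the unit sphere $S^2$. It gives
\begin{equation}
\begin{gathered}
P(+,+|\ba,\bb)=\int_{\bb\cdot\bl>0}G_{\ba}(\bl)\,d\bl,\\
G_{\ba}(\bl)=p_1(\ba)\left[\frac{\max(\br_{\ba}\cdot\bl,0)}{\pi}
+\frac{1-|\br_{\ba}|}{4\pi}\right].
\end{gathered}\label{KSrep}
\end{equation}
Take closed caps $U$ and $V$ centred at $\ba_0$ and $\bb_0$, and define
\[
G=\max_{\ba\in U}G_{\ba},\qquad
\Lambda=\{\bl:\bb\cdot\bl>0\text{ for some }\bb\in V\},\qquad
\mu=\int_\Lambda G\,d\bl .
\]
As the caps shrink, $G\to G_{\ba_0}$ uniformly and $\Lambda$ decreases to a
hemisphere. Hence $\mu\to p_{++}$.

We build a probability space out of four sectors. The first has weight $\mu$
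and consists of $\Lambda$ with the measure $G\,d\bl$. On it, $\alpha_{\ba}=+1$
with probability $G_{\ba}(\bl)/G(\bl)$, and $\beta_{\bb}=+1$ exactly when
$\bb\cdot\bl>0$. By (\ref{KSrep}) this sector supplies all of
$P(+,+|\ba,\bb)$ on $U\times V$. Its contributions $q_1(\ba)$ and $q_2(\bb)$
to the two marginals lie between $P(+,+|\ba,\bb)$ and $\mu$. Therefore,
uniformly as the caps shrink,
\[
p_1(\ba)-q_1(\ba)\to p_{+-},\qquad p_2(\bb)-q_2(\bb)\to p_{-+}.
\]
The other three sectors complete the marginals without producing $(+,+)$:
\begin{itemize}
\item with weight $w_1=p_{+-}+p_{--}/3$, set $\beta_{\bb}=-1$, and
$\alpha_{\ba}=+1$ with probability $[p_1(\ba)-q_1(\ba)]/w_1$;
\item with weight $w_2=p_{-+}+p_{--}/3$, set $\alpha_{\ba}=-1$, and
$\beta_{\bb}=+1$ with probability $[p_2(\bb)-q_2(\bb)]/w_2$;
\item with the remaining weight, which tends to $p_{--}/3$, set both outcomes
to $-1$.
\end{itemize}
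For small enough caps all these numbers are valid probabilities. The random
choices can be made by comparison with one further uniform variable. The model
reproduces $P(+,+)$ and both marginals, and hence the joint distribution. So
$U\times V$ is local. By compactness, finitely many such neighbourhoods cover
$S^2\times S^2$.

\medskip\noindent\textbf{Result 2.} \emph{For a two-spin state, $R(S^2,S^2)$
is infinite if and only if the state is entangled and $|C_Q|=1$ for some pair
of directions.}

\medskip
There is thus no intermediate behaviour. The worst case over $N$ settings per
side either stays bounded or equals $\lfloor N/2\rfloor+1$ for every $N$.

\section{Probability distribution for the singlet with logarithmically many
partitions}

The directions (\ref{angles}) are extremely close to one another. We now show
that at finite resolution, or finite noise, very large families of settings
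can share a probability space. The state is $\hat\varrho_\varepsilon$ from
here on, and logarithms are to base 2.

\subsection{General distribution and response functions}

We keep Cetto's variable $\phi\in[0,\pi]$, with $\rho(\phi)=\frac12\sin\phi$,
and add an independent phase $\psi$ uniform on $[0,2)$. This distribution is
the same for all settings and all local sets. Note that $\chi=\sin^2(\phi/2)$
is uniform on $[0,1]$.

Let $s(z)=(-1)^{\lfloor z\rfloor}$ be the square wave. The sign $s(z+\psi)$ is
unbiased, and for $|z-z'|\le1$ it differs from $s(z'+\psi)$ with probability
$|z-z'|$. This is the familiar triangular correlation of local models
\cite{Bell,Gill}. Suppose that $\tau=f(\ba)-g(\bb)$ lies in $[0,1]$ throughout
a set $E$. For each $\xi\in[0,1]$, the responses
\begin{equation}
\alpha_{\ba}=s\big(f(\ba)-\xi+\psi\big),\qquad
\beta_{\bb}=-s\big(g(\bb)+\psi\big)\label{wave}
\end{equation}
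then give $D=|\tau-\xi|$ on $E$. The responses $\alpha=s(\psi)$,
$\beta=\pm s(\psi)$ give $D=1$ and $D=0$.

Mixtures of these produce convex functions of $\tau$. Let $F$ be convex and
twice continuously differentiable on $[0,1]$. Put
$\gamma=\frac12[F'(0)+F'(1)]$, and set $\xi_0=0$ if $\gamma\ge0$ and $\xi_0=1$
otherwise. Then
\begin{equation}
F(\tau)=c_F+|\gamma|\,|\tau-\xi_0|
+\frac12\int_0^1F''(\xi)\,|\tau-\xi|\,d\xi,\label{convex}
\end{equation}
where
\begin{equation}
c_F=F(\xi_0)-\frac12\int_0^1F''(\xi)\,|\xi_0-\xi|\,d\xi .\label{cF}
\end{equation}
Indeed, both sides of (\ref{convex}) have derivative $F'(\tau)$ and they agree
at $\xi_0$. The terms $|\tau-\xi|$ have nonnegative weights, with total
\[
w_F=|\gamma|+\tfrac12\left[F'(1)-F'(0)\right]=\max\{|F'(0)|,|F'(1)|\}.
\]

Assume now that on $E$ the quantum value has the form
$D=d_0+\sum_kF_k(\tau_k)$, with finitely many such functions $F_k$ and with
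$\tau_k=f_k(\ba)-g_k(\bb)\in[0,1]$. Then $E$ is local provided that
\begin{equation}
c\equiv d_0+\sum_kc_{F_k}\ge0,\qquad
W\equiv c+\sum_kw_{F_k}\le1 .\label{crit}
\end{equation}
To see this, divide the range of $\chi$ into consecutive intervals of lengths
$c$, the $w_{F_k}$, and $1-W$. Use the response with $D=1$ on the first
interval and the one with $D=0$ on the last. On the interval belonging to
$F_k$ use (\ref{wave}) with $f_k,g_k$, letting $\chi$ select $\xi$ according
to the weights in (\ref{convex}). The outcomes are unbiased and have the right
$D$.

The model of Ref.~\cite{Cetto} is the case with no $F_k$ and
$d_0=\sin^2(\theta_{ab}/2)$, in which $\alpha=\beta$ exactly when
$\phi<\theta_{ab}$. That case serves a single angle. The terms $F_k$ allow one
model to follow the cosine exactly over a whole range of angles.

\subsection{A geometric model for the spin correlation}

Consider first the pure singlet and coplanar directions, at angles $x$ and $y$
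from a common axis. Let $h=\pi/2^m$ with $m\ge2$, and take the band
$h\le x-y\le2h$. There
\[
\tau=\frac{x-h}{h}-\frac yh\in[0,1],\qquad
D=F(\tau)=\sin^2\frac{h(1+\tau)}2 .
\]
Since $2h\le\pi/2$, we have $0\le F'\le h/2$ and $0\le F''\le h^2/2$. Thus
$\xi_0=0$, and
\[
c\ge\sin^2\frac h2-\frac{h^2}8>0,\qquad W\le\frac{h^2}4+\frac h2<1,
\]
where we used $\sin z\ge0.97z$ for $0\le z\le\pi/8$. The band is local by
(\ref{crit}). Changing the sign of all angles and reversing $\bb$ shows that
the four bands
\[
x-y\in\pm[h,2h],\qquad x-y\in\pm[\pi-2h,\pi-h]
\]
are each local.

Let $X_N$ consist of the coplanar directions at angles $k\pi/N$, with
$0\le k<N$ and $N\ge3$. The bands with $2\le m\le\lceil\log N\rceil$ cover all
pairs with $x\ne y$. The pairs with $x=y$ have $D=0$ and form one more local
set. Hence
\begin{equation}
R(X_N,X_N)\le4\lceil\log N\rceil-3 .\label{planar}
\end{equation}
For steps of one degree this is 29 spaces, against 91 from (\ref{arb}) and 180
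distinct angles in Ref.~\cite{Cetto}.

For directions in space we classify the pairs by their chord $\bt=\ba-\bb$. It
is enough to treat $\ba\cdot\bb\ge0$, where $|\bt|\le\sqrt2$. The other pairs
follow by reversing $\bb$, which doubles the count.

Let $E$ be the set of pairs whose chord lies in an axis-parallel cube with
side $h$ and centre $(z_1,z_2,z_3)$. Write $t_k=z_k+h(\tau_k-\frac12)$, so
that each $\tau_k\in[0,1]$ is a function of $\ba$ minus a function of $\bb$.
By (\ref{D}) we can take $d_0=\varepsilon/2$ and
$F_k=(1-\varepsilon)t_k^2/4$. With $n_k=|z_k|/h-\frac12$, Eq.~(\ref{cF}) and
the formula for $w_F$ give
\[
c_{F_k}=(1-\varepsilon)\frac{h^2}4\Big(n_k^2-\frac12\Big),\qquad
w_{F_k}=(1-\varepsilon)\frac{h^2}2(n_k+1),
\]
and therefore
\begin{equation}
\begin{aligned}
c&=\frac\varepsilon2+(1-\varepsilon)\frac{h^2}4
   \Big[\sum_kn_k^2-\frac32\Big],\\
W&=\frac\varepsilon2+(1-\varepsilon)\frac{h^2}4
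   \Big[\sum_k(n_k+1)^2+\frac32\Big].
\end{aligned}\label{cube}
\end{equation}

For the cubes of the grid $h\mathbb{Z}^3$, the $n_k$ are nonnegative integers.
Then $c\ge0$ except possibly for the 32 cubes with $\sum_kn_k^2\le1$. The
union of these is a cross $\Gamma_h$, formed by the box
$[-2h,2h]\times[-h,h]^2$ and its two coordinate permutations. We cover the
chords by cubes that shrink towards the origin, as in a Whitney decomposition
\cite{Whitney}.

Start with $h=1/4$. A grid cube that meets the ball $|\bt|\le\sqrt2$ has
$\sum_kn_k^2\le32$. There are at most $12^3=1728$ such cubes, and each has
\[
\sum_k(n_k+1)^2+\tfrac32\le(\sqrt{32}+\sqrt3)^2+\tfrac32<64,
\]
so that $W\le1$. All but the 32 central ones give local sets.

Next take $h=1/8,1/16,\dots$ in turn. The cross $\Gamma_{2h}$ consists of 256
cubes of side $h$, of which 32 form $\Gamma_h$. The other 224 have $c\ge0$.
They also have $\sum_k(n_k+1)^2\le24$, and so $W\le1$. Stopping at $h=2^{-m}$,
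we have covered all chords outside $\Gamma_{2^{-m}}$ by at most
$1696+224(m-2)$ local sets.

It remains to treat the last cross. Given $0<\delta\le1$, choose
$m=2+\lceil\log(1/\delta)\rceil$, so that $4\cdot2^{-m}\le\delta$. There are
two cases.
\begin{itemize}
\item Let $\varepsilon=0$, and suppose that on $X\times Y$ each of
$|\ba-\bb|$ and $|\ba+\bb|$ is either zero or at least $\delta$. The cross has
circumradius $\sqrt6\cdot2^{-m}<\delta$. It contains only the pairs with
$\ba=\bb$, which form a local set.
\item Let $\varepsilon=\delta^2$, with all directions allowed. The cross lies
in the cube of side $h=4\cdot2^{-m}$ centred at the origin, which has
$n_k=-\frac12$. By (\ref{cube}), $c\ge\varepsilon/2-3h^2/16>0$ and
$W=\varepsilon/2+9(1-\varepsilon)h^2/16\le1$. This cube also gives a local
set.
\end{itemize}
In both cases
\begin{equation}
R\le2\left[1697+224(m-2)\right]\le448\log(1/\delta)+4000 .\label{space}
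\end{equation}
For $\varepsilon=0$ and all directions, we continue the subdivision
indefinitely and add the sets $\ba=\bb$ and $\ba=-\bb$. This gives a countable
cover.

\subsection{Lower bound on the number of partitions}

We now show that no model can do with fewer than logarithmically many spaces.
Only CHSH inequalities are needed.

Let $N\ge3$, $0\le\varepsilon\le1/N^2$, $\omega=\pi/N$ and
$n=\lceil N/3\rceil$. Keep from $X_N$ the directions at angles $p\omega$ for
spin 1 and $q\omega$ for spin 2, and only the pairs with $1\le p<q\le n$. As a
function of $d=q-p$, extended to real values, Eq.~(\ref{D}) reads
$D(d)=\varepsilon/2+(1-\varepsilon)\sin^2(d\omega/2)$. Since
$d\omega\le\pi/3$, we have $D''\ge(1-\varepsilon)\omega^2/4$.

Let $E$ be a local set of such pairs. Suppose that $p<p'<q'<q$ and that $E$
contains all four of $(p,q)$, $(p,q')$, $(p',q)$ and $(p',q')$. Call the
successive gaps $d_1,d_2,d_3$. The bound on $D''$, integrated twice, and
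inequality (\ref{chain}) give
\begin{align*}
(1-\varepsilon)\frac{\omega^2}4d_1d_3
&\le D(d_1+d_2+d_3)-D(d_1+d_2)-D(d_2+d_3)+D(d_2)\\
&\le2D(d_2)\le(1-\varepsilon)\omega^2d_2^2 .
\end{align*}
The last step uses $d_2\ge1$ and $\varepsilon\le(1-\varepsilon)\omega^2/2$.
Thus
\begin{equation}
(p'-p)(q-q')\le4(q'-p')^2 .\label{gap}
\end{equation}

Say that a pair has \emph{scale} $j$ if $2^j\le q-p<2^{j+1}$, and give it the
weight $2^{-j}$. Let $u_j(p)$ be the total weight of the pairs of $E$ of scale
$j$ with first entry $p$. Let $v_j(q)$ be the same with second entry $q$. Both
lie in $[0,1]$, and the total weight of $E$ is
\[
S=\sum_{p,j}u_j(p)=\sum_{q,j}v_j(q).
\]
We shall deduce from (\ref{gap}) that $S\le224n$.

The first step counts common neighbours, in the manner of Ref.~\cite{KST}. Fix
$q$ and $j$, and let $\mathcal{N}$ be the set of $p$ for which $(p,q)\in E$
has scale $j$. For $0\le i\le j-3$, count the pairs $(p,q')\in E$ of scale $i$
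with $p\in\mathcal{N}$. For these,
\[
2^j-2^{i+1}<q-q'<2^{j+1}-2^i .
\]
So $q'$ takes at most $\frac98\,2^j$ values, and $q-q'>\frac34\,2^j$. For a
given $q'$, any two admissible values $p<p'$ have $q'-p'<2^{i+1}$. By
(\ref{gap}) they differ by less than $\frac{64}3\,4^i2^{-j}$. Hence
\[
\sum_{p\in\mathcal{N}}u_i(p)
\le2^{-i}\cdot\tfrac98\,2^j\left(1+\tfrac{64}3\,4^i2^{-j}\right)
=2^j\left(\tfrac98\,2^{-i}+24\cdot2^{i-j}\right).
\]
Summing the two geometric series, we obtain for every integer $\ell\ge3$
\begin{equation}
\sum_{p\in\mathcal{N}}\ \sum_{\ell\le i\le j-\ell}u_i(p)<2^{j-\ell+6}.
\label{count}
\end{equation}

The second step sorts the pairs by density. Say that $(p,j)$ has \emph{type}
$k\ge0$ if $2^{-k-1}<u_j(p)\le2^{-k}$, and put $\ell_k=3k+11$. Call $(p,j)$ of
type $k$ \emph{late} if $(p,i)$ also has type $k$ for some $i$ with
$\ell_k\le i\le j-\ell_k$, and \emph{early} otherwise. A pair $(p,q)\in E$ of
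scale $j$ inherits these labels from $(p,j)$.

For fixed $p$ and $k$ there are at most $2\ell_k$ early scales. At most
$\ell_k$ of them are below $\ell_k$. The others lie in a window of $\ell_k$
consecutive scales, beginning at the first scale of type $k$ that is at least
$\ell_k$. The early pairs therefore have total weight at most
\begin{equation}
n\sum_{k\ge0}2\ell_k\,2^{-k}=56n .\label{early}
\end{equation}

For the late pairs, fix $q$, $j$ and $k$. Each $p\in\mathcal{N}$ that is late
of type $k$ contributes more than $2^{-k-1}$ to (\ref{count}) with
$\ell=\ell_k$. The corresponding pairs $(p,q)$ thus have total weight less
than
\[
2^{-j}\cdot2^{k+1}\cdot2^{j-\ell_k+6}=2^{-2k-4}.
\]
If any of them satisfies $u_j(p)\le v_j(q)$, then $v_j(q)>2^{-k-1}$, and this
weight is less than $2^{-k-3}v_j(q)$. Summing over $k$, $q$ and $j$, the late
pairs with $u_j(p)\le v_j(q)$ have weight at most $S/4$.

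With (\ref{early}), all the pairs of $E$ with $u_j(p)\le v_j(q)$ have weight
at most $56n+S/4$. The reflection $(p,q)\mapsto(n+1-q,n+1-p)$ preserves the
scales and condition (\ref{gap}), and it exchanges $u$ and $v$. The pairs with
$v_j(q)\le u_j(p)$ therefore obey the same bound. Hence $S\le112n+S/2$, that
is, $S\le224n$.

Finally, let $J=\lfloor\log n\rfloor$, so that $J>\log N-3$. For each $j<J$,
the set of all pairs of scale $j$ has weight at least $n-2^{j+1}$. The pairs
to be covered thus have total weight at least $(J-2)n$, and
\begin{equation}
R(X_N,X_N)\ge\frac{\log N-5}{224}\qquad(0\le\varepsilon\le1/N^2).
\label{lower}
\end{equation}
For all directions and $0<\varepsilon\le1/9$, we apply this with
$N=\lfloor\varepsilon^{-1/2}\rfloor\ge\frac12\varepsilon^{-1/2}$. For larger
$\varepsilon$ the lower bound stated below is negative and holds trivially.
Equations (\ref{planar}), (\ref{space}) and (\ref{lower}) now give the third
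result.

\medskip\noindent\textbf{Result 3.} \emph{For the singlet and $N\ge3$ equally
spaced coplanar directions,}
\begin{equation}
\frac{\log N-5}{224}\le R(X_N,X_N)\le4\lceil\log N\rceil-3 .
\end{equation}
\emph{For the singlet with noise $0<\varepsilon\le1$ and all directions,}
\begin{equation}
\frac{\log(1/\varepsilon)-12}{448}\le R(S^2,S^2)
\le224\log(1/\varepsilon)+4000 .
\end{equation}
\emph{For the pure singlet and all directions, $R(S^2,S^2)$ is countably
infinite.}

\medskip
The constants have not been optimized, and the leading coefficients of the
logarithms remain undetermined. The model is consistent with Bell's theorem,
because the choice of band or cube depends on both settings. Its label is the
only information that either response needs about the distant setting.
Equation (\ref{space}) also shows that the close spacing used in Result 1 is
essential: for the singlet, a value of $R$ proportional to $N$ requires
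resolving angles that are exponentially small in $N$.

The results for the singlet carry over to the single-electron correlation
considered at the end of Ref.~\cite{Cetto}. An unpolarized spin measured first
along $\ba$ and then along $\bb$ has
$P(\alpha,\beta)=\frac14(1+\alpha\beta\,\ba\cdot\bb)$. This is the singlet
distribution with $\beta$ reversed, so it has the same local sets and the same
$R$.

\end{document}
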